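\documentclass[10pt]{article}
\usepackage{a4wide,amssymb,amsfonts,amsmath}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\def\mS{\mathbb{S}} \def\mT{\mathbb{T}} \def\mJ{\mathbb{J}}
\def\N{\mathbb{N}} \def\Z{\mathbb{Z}}
\def\ga{\mathfrak{a}} \def\gb{\mathfrak{b}} \def\gc{\mathfrak{c}}
\def\gp{\mathfrak{p}}
\def\CE{{\cal E}} \def\CF{{\cal F}} \def\CR{{\cal R}}
\def\G{\Gamma} \def\la{\lambda} \def\te{\theta} \def\vp{\varphi}
\def\ra{\rightarrow}
\def\GL{{\rm GL}} \def\Aut{{\rm Aut}} \def\Inn{{\rm Inn}}
\def\aff{{\rm aff}} \def\det{{\rm det}} \def\sign{{\rm sign}}
\def\rK{{\rm K}} \def\bK{{\bf K}}

\begin{document}

\title{The group of automorphisms of the algebra of one-sided inverses of a
polynomial algebra: defining relations, normal subgroups and homology}
\author{Claude}
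\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\mS_n$ be the algebra of one-sided inverses of a polynomial algebra in
$n$ variables over a field $K$. Bavula found generators for its group of
automorphisms $G_n$ and for its group of units. We find explicit defining
relations for both groups. Generators in two variables and relations in four
variables suffice, and for the group of units neither number can be lowered.
All normal subgroups of $G_n$ are found when $K$ is infinite. We prove that
$$G_n/[G_n,G_n]\simeq \Z/2\Z\times K^*\times \Z/2\Z\quad\text{for all }n\geq2.$$
This corrects the formula in the literature for $n>2$: in characteristic
$\neq 2$, the group $G_n$ has exactly two Jacobian homomorphisms for every
$n\geq 2$. More generally, $H_k(G_n,\Z)\simeq H_k(G_{n+1},\Z)$ for $n\geq 2k$,
and this range is sharp.
\end{abstract}

\section{Introduction}

In this paper, $K$ is a field of any characteristic, $\N:=\{0,1,\ldots\}$,
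$[n]:=\{1,\ldots,n\}$, and $[a,b]:=aba^{-1}b^{-1}$. Homology has integer
coefficients unless stated otherwise.

\medskip

{\it Definition}, \cite{shrekalg}. The {\em algebra of one-sided inverses} of
$P_n=K[x_1,\ldots,x_n]$ is
$$\mS_n:=\mS_1(1)\otimes\cdots\otimes\mS_1(n),\qquad
\mS_1(i):=K\langle x_i,y_i\,|\,y_ix_i=1\rangle .$$

Put $e_i:=1-x_iy_i$. Let $\gp_i$ be the ideal generated by $e_i$, let
$\ga_n:=\gp_1+\cdots+\gp_n$, and let $\G_n:=(1+\ga_n)^*$ be the group of units
that are congruent to $1$ modulo $\ga_n$. The group
$G_n:=\Aut_{K-{\rm alg}}(\mS_n)$ contains the symmetric group $S_n$, which
permutes the tensor factors, and the torus $\mT^n$ of automorphisms
$x_i\mapsto\la_ix_i$, $y_i\mapsto\la_i^{-1}y_i$. Put
$\aff_n:=S_n\ltimes\mT^n$.

\begin{theorem}\label{Bav}
{\rm (Bavula \cite{shrekaut,Snaut}; for an arbitrary field see
\cite[Theorem 1.1]{K1Sn})} $G_n=\aff_n\ltimes\Inn(\mS_n)$ and
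$\mS_n^*=K^*\times\G_n$. Conjugation gives an isomorphism
$\G_n\simeq\Inn(\mS_n)$.
\end{theorem}

Accordingly, we write $G_n=\aff_n\ltimes\G_n$. We regard $G_m$, $m\leq n$, as
the subgroup of $G_n$ acting on the first $m$ tensor factors.

The groups $G_1=\mT^1\ltimes\GL_\infty(K)$ and $G_2$ are described in
\cite{shrekaut} and \cite{K1aut}. For all $n$, explicit generators of $G_n$ and
$\mS_n^*$ are given in \cite[Theorems 4.5 and 4.6]{Snaut}. They form several
infinite families involving up to $n$ variables. Later Bavula \cite{K1Sn}
proved that $\rK_1(\mS_n)\simeq K^*$ and computed $\rK_1(\mS_n,\gp)$ for the
idempotent prime ideals $\gp$. As far as we know, neither defining relations
nor a list of the normal subgroups of $G_n$, $n\geq 2$, have been given.

\medskip

{\bf Defining relations for the group $G_n$}. The simplest of the
{\em currents} of \cite{Snaut} are the units
\begin{equation}\label{theta}
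\te_{ij}:=y_ie_j+x_je_i+(1-e_i)(1-e_j),\qquad i\neq j .
\end{equation}
\begin{itemize}
\item (Theorem \ref{pres}) {\em The relations {\rm (R1)--(R6)} of Section
\ref{SREL} are defining relations for $\G_n$. Together with {\rm (R7)} and the
relations of $\aff_n$, they are defining relations for $G_n$.}
\item (Corollary \ref{gens}) {\em For $n\geq2$, the group $G_n$ is generated by
$S_n$, $G_1$ and the single element $\te_{12}$. None of the three can be
omitted.}
\item (Theorem \ref{four}) {\em For $n\geq4$, all relations of $\G_n$ follow
from those in at most four variables, but not from those in at most three. The
group $G_n$ is obtained from the amalgam $G_4*_{S_4}S_n$ by making $G_2$
commute with the permutations that fix $1$ and $2$.}
\end{itemize}

{\bf Normal subgroups and the Jacobian homomorphisms}. Let $\ga_{n,s}$ be the
sum of all products of $s$ distinct ideals $\gp_i$. Determinants give an
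epimorphism $d_s$ from $(1+\ga_{n,s})^*$ onto an explicit abelian group
$D_{n,s}\simeq K^{*\binom ns}\times\Z^{s\binom n{s+1}}$.
\begin{itemize}
\item (Theorem \ref{normal}) {\em Let $K$ be infinite. The nontrivial normal
subgroups of $G_n$ are the preimages of the normal subgroups of
$\aff_n\ltimes D_{n,1}$ and the groups $d_s^{-1}(A)$, where $2\leq s\leq n$ and
$A$ is an $\aff_n$-invariant subgroup of $D_{n,s}$.}
\item (Theorem \ref{ab})
{\em $G_n/[G_n,G_n]\simeq\Z/2\Z\times K^*\times\Z/2\Z$ for all $n\geq2$.}
\end{itemize}
For a finite field we obtain only a sandwich description of the normal
subgroups. Theorem \ref{ab} corrects \cite[Theorems 5.4 and 5.6]{Snaut}, which
assert that for $n>2$ the last factor is absent and the Jacobian homomorphism
is unique. In fact, the exotic Jacobian found there for $n=2$ extends to every
$n$. The corrected formula is the first case of a result in all degrees.
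\begin{itemize}
\item (Theorem \ref{stab}) {\em For $k\geq1$, the map
$H_k(G_n)\ra H_k(G_{n+1})$ is bijective if $n\geq2k$, and it is not surjective
if $n=2k-1$.}
\end{itemize}

{\bf The main ideas of the proofs}. Each of the normal subgroups
$(1+\gp_i)^*\simeq\GL_\infty(\mS_{n-1})$ has a Steinberg presentation, because
$\rK_2(\mS_{n-1})=\rK_2(K)$. The problem is to glue these $n$ presentations. We
extend the Steinberg symbol to the non-units $x_j$ and show that the gluing is
controlled by two reciprocity laws for the symbols (Proposition \ref{glue}).
A second observation is that the whole group $\G_n$ is a stable general linear
group over a suitable ring (Lemma \ref{matrix}). So Bass's theorem applies to
its normal subgroups, and algebraic K-theory applies to its homology.

\section{The groups $(1+\gb)^*$ and their generators}\label{SGEN}

In this section, we fix notation, state the facts from K-theory that we need,
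and find generators for the congruence subgroups of sums of the ideals $\gp_I$.

For $I\subseteq[n]$, let $CI:=[n]\setminus I$,
$\mS_I:=\bigotimes_{i\in I}\mS_1(i)$, $L_I:=K[x_i^{\pm1}]_{i\in I}$ and
$e_I:=\prod_{i\in I}e_i$. We omit braces in small sets. The elements
$E_{pq}(i):=x_i^pe_iy_i^q$, $p,q\in\N$, are matrix units. They span an ideal
$F(i)$ of $\mS_1(i)$ with factor algebra $K[x_i^{\pm1}]$. Put
$F_I:=\bigotimes_{i\in I}F(i)$. For $I\neq\emptyset$,
$$\gp_I:=\bigcap_{i\in I}\gp_i=F_I\otimes\mS_{CI}\simeq M_\infty(\mS_{CI}),
\qquad U_I:=(1+\gp_I)^*\simeq\GL_\infty(\mS_{CI}).$$
Let $\CE_I$ be the elementary subgroup of $U_I$. It is perfect and equal to
$[U_I,U_I]$, so it is normal in $\G_n$. The map $\mu_I(a):=ae_I+1-e_I$,
$a\in\mS_{CI}$, is multiplicative.

Put $\ga_I:=\ga_n\cap\mS_I$ and $\G_I:=(1+\ga_I)^*\subseteq\mS_I^*$. Then
$\G_I\cap\G_J=\G_{I\cap J}$. The $\mS_n$-module $P_n$ is faithful
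\cite{shrekalg}. Here $x_i$ acts by multiplication, while $y_i$ divides a
monomial by $x_i$ if this is possible and kills it otherwise.

The matrix units in the next lemma are those that Jacobson \cite{Jac} attaches
to any one-sided inverse.

\begin{lemma}\label{matrix}
Let $X:=x_1\cdots x_n$, $Y:=y_1\cdots y_n$, $e:=1-XY$ and $R_n:=e\mS_ne$. Then
$\ga_n\simeq M_\infty(R_n)$ and $\G_n\simeq\GL_\infty(R_n)$. The subgroups
$\GL_m(R_n)$ are $\aff_n$-invariant.
\end{lemma}

{\it Proof}. Since $YX=1$, the elements $X^peY^q\in\ga_n$ are matrix units, and
$\sum_{p<m}X^peY^p=1-X^mY^m=:f_m$. If $a\in\gp_i$ then $y_i^ma=ax_i^m=0$ for
large $m$. Hence
\begin{equation}\label{kill}
Y^ma=aX^m=0\quad\text{for each }a\in\ga_n\text{ and all large }m.
\end{equation}
So $\ga_n$ is the union of the rings $f_m\mS_nf_m\simeq M_m(R_n)$. The group
$\aff_n$ fixes each $f_m$. $\Box$

\medskip

In particular, the ideals of the ring $\ga_n$ are the ideals of $\mS_n$
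contained in $\ga_n$, and they correspond to the ideals of $R_n$.

\medskip

{\bf Facts from K-theory}. We write $\bK$ for the K-theory spectrum and
$\Omega_0^\infty$ for the base component of the infinite loop space of a
spectrum.
\begin{itemize}
\item (Excision, \cite{SW}) Let an ideal $\gb$ of a ring $A$ be the union of an
ascending chain of rings with identity. Then the fibre $\bK(A,\gb)$ of
$\bK(A)\ra\bK(A/\gb)$ depends only on $\gb$, and
$\Omega^\infty_0\bK(A,\gb)\simeq B\GL_\infty(\gb)^+$ naturally. For
$\gb=M_\infty(B)$, the fibre is $\bK(B)$.
\item (The Fundamental Theorem, \cite[Chapter V]{Wei}) For a regular Noetherian
ring $B$, the inclusion and the product with $x$ give an equivalence
$\bK(B)\vee\Sigma\bK(B)\simeq\bK(B[x^{\pm1}])$. In particular,
${\rm SL}_\infty(L_I)$ is generated by elementary matrices.
\item (\cite[\S\S5, 8, 9]{Mil}) The elementary group $E_\infty(A)$ is the
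factor group of the Steinberg group ${\rm St}(A)$ by $\rK_2(A)$. The group
$\rK_2(K)$ is generated by the Steinberg symbols.
\end{itemize}

\begin{lemma}\label{Kth}
The map $\rK_q(K)\ra\rK_q(\mS_m)$ is bijective for all $q$ and $m$. In
particular, $U_I=\mu_I(K^*)\ltimes\CE_I$.
\end{lemma}

{\it Proof}. We show by induction on $m$ that
$\rK_q(B)\simeq\rK_q(B\otimes\mS_m)$ for every Laurent polynomial algebra $B$
over $K$, including $B=K$. The algebra $B\otimes\mS_1$ is the Leavitt path
algebra over $B$ of the quiver with vertices $v=xy$ and $w=1-xy$, a loop at $v$
and an arrow from $v$ to $w$. As $B$ is regular Noetherian,
\cite[Theorem 7.6]{ABC} gives a long exact sequence
$$\cdots\ra\rK_q(B)\ra\rK_q(B)v\oplus\rK_q(B)w\ra\rK_q(B\otimes\mS_1)
\ra\rK_{q-1}(B)\ra\cdots,$$
where the first map shown is $c\mapsto-cw$. Since $1=v+w$, the case $m=1$
follows. For $m>1$, map the extension
$M_\infty(B)\ra B\otimes\mS_1\ra B[x^{\pm1}]$ to its tensor product with
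$\mS_{m-1}$. Excision, the induction hypothesis and the five lemma give
$\rK_q(B\otimes\mS_1)\simeq\rK_q(B\otimes\mS_m)$. $\Box$

\medskip

{\bf Currents and determinants}. For distinct $i,j\in J\subseteq[n]$, Bavula's
current is
$$\te_{ij}(J):=\mu_{J\setminus i}(y_i)\mu_{J\setminus j}(x_j)
=\mu_{J\setminus\{i,j\}}(\te_{ij}).$$
As in \cite[Section 2]{Snaut}, the equalities
$\mu_{J\setminus j}(x_jy_j)=1-e_J$ and $\mu_{J\setminus i}(y_i)e_J=0$ give
\begin{equation}\label{tri}
\te_{ij}(J)\te_{ji}(J)=1,\qquad\te_{ij}(J)\te_{jk}(J)=\te_{ik}(J).
\end{equation}

Let $\CF$ be a family of non-empty subsets of $[n]$ that is closed under
passing to larger subsets, and let $\gb_\CF:=\sum_{I\in\CF}\gp_I$. Choose
vector space complements $\mS_1(i)=F(i)\oplus V(i)$. Then
$$\gb_\CF=\bigoplus_{I\in\CF}F_I\otimes\bigotimes_{j\notin I}V(j),$$
and so $\gb_\CF\cap\gb_{\CF'}=\gb_{\CF\cap\CF'}$. We call $\te_{ij}(J)$ an
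{\em $\CF$-current} if $J\setminus i$ and $J\setminus j$ belong to $\CF$. Such
a current lies in $(1+\gb_\CF)^*$.

Let $I$ be a minimal member of $\CF$. The homomorphism
$\mS_n\ra\mS_I\otimes L_{CI}$ maps $\gb_\CF$ onto $M_\infty(L_{CI})$, with
kernel $\gb_{\CF\setminus\{I\}}$. Taking determinants, we get a homomorphism
$$\det_I:(1+\gb_\CF)^*\ra L_{CI}^*.$$
It sends $\mu_I(\la)$ to $\la$. It is trivial on $\CE_I$, and on $U_{I'}$ for
$I'\in\CF\setminus\{I\}$. On an $\CF$-current,
\begin{equation}\label{dets}
\det_I\,\te_{ij}(J)=\begin{cases}x_j&\text{if }I=J\setminus j,\\
x_i^{-1}&\text{if }I=J\setminus i,\\ 1&\text{otherwise.}\end{cases}
\end{equation}

For the ideals $\ga_{n,s}$, the next proposition is contained in
\cite[Theorem 4.5]{Snaut}. The idea of removing variables also comes from that
paper.

\begin{proposition}\label{genb}
The group $(1+\gb_\CF)^*$ is generated by the groups $U_I$, $I\in\CF$, and the
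$\CF$-currents.
\end{proposition}

{\it Proof}. We use induction on $|\CF|$, the empty family being trivial. Let
$I$ be minimal in $\CF$, let $u\in(1+\gb_\CF)^*$, and write
$\det_Iu=\la\prod_{j\notin I}x_j^{\gamma_j}$. Fix $j\notin I$ and put
$J:=I\cup j$. If $J\setminus i\in\CF$ for some $i\in I$, then $\te_{ij}(J)$ is
an $\CF$-current with determinant $x_j$.

Otherwise, every member of $\CF$ contained in $J$ contains $I$. The
substitution $x_k,y_k\mapsto1$, $k\notin J$, then sends $u$ into
$(1+F_I\otimes\mS_1(j))^*=\GL_\infty(\mS_1(j))$. Modulo $F(j)$, the resulting
matrix has determinant $\la x_j^{\gamma_j}$. By Lemma \ref{Kth}, $\gamma_j=0$.

So, after multiplying $u$ by $\mu_I(\la^{-1})$ and by $\CF$-currents, we may
assume that $\det_Iu=1$. Elementary matrices over $L_{CI}$ lift to $\CE_I$.
Hence $u\in\CE_I\cdot(1+\gb_{\CF\setminus\{I\}})^*$, and induction applies.
$\Box$

\medskip

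In particular, $\G_n$ is generated by the groups $U_i$ and the elements
$\te_{ij}$. For $i\neq j$, define a homomorphism
\begin{equation}\label{nu}
\nu_{ij}:\G_n\ra\Z,\qquad u\mapsto\deg_{x_j}\det_i(u).
\end{equation}
It vanishes on all the groups $U_k$. By (\ref{dets}), it takes the value $1$ on
$\te_{ij}$, the value $-1$ on $\te_{ji}$, and $0$ on the other $\te_{kl}$.
Hence $\nu_{ji}=-\nu_{ij}$.

\section{Defining relations for the groups $\mS_n^*$ and $G_n$}\label{SREL}

In this section, we introduce the symbols, prove a gluing criterion and deduce
the presentation.

\medskip

{\bf The symbols}. For $a\in\mS_{Ci}$ and $p\neq q$, let
$z^i_{pq}(a):=1+aE_{pq}(i)$. Put $a^\dagger:=a^{-1}$ if $a$ is a unit, and
$x_j^\dagger:=y_j$. For elements $a,b\in\mS_{Ci}$ of these two kinds, define
the words
\begin{equation}\label{symb}
\begin{split}
h^i_q(a)&:=z^i_{0q}(a)\,z^i_{q0}(-a^\dagger)\,z^i_{0q}(a-1)\,z^i_{q0}(1)\,
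z^i_{0q}(-1),\\
\{a,b\}_i&:=[h^i_1(a),h^i_2(b)].
\end{split}
\end{equation}
For $a,b\in K^*$ this is the usual Steinberg symbol. Let
$w_k:=1-E_{00}(k)-E_{11}(k)+E_{01}(k)+E_{10}(k)$, a unit of order $2$. For a
given index $j$, put
$$c_{00}:=x_j,\quad\bar c_{00}:=y_j,\quad c_{pp}=\bar c_{pp}:=1-e_j,\quad
c_{p-1,p}=\bar c_{p-1,p}:=e_j\qquad(p\geq1).$$

\begin{lemma}\label{ident}
Let $i,j,k$ be distinct, $\la,\la'\in K^*$ and $u\in\mS_{C\{i,j\}}^*$. The
following equalities hold in $\G_n$.
\begin{enumerate}
\item $\{\la,\la'\}_i=1$, $\ \{u,x_j\}_i=\mu_{ij}(u)$ and
$\{x_j,x_k\}_i=\te_{kj}(\{i,j,k\})$.
\item $[\mu_i(u),\te_{ij}]=\mu_{ij}(u)$. If $|p-q|\geq2$ then
\begin{equation}\label{conj}
\te_{ij}\,z^i_{pq}(a)\,\te_{ij}^{-1}=\prod_{r,s}z^i_{rs}(c_{rp}\,a\,\bar c_{sq}),
\end{equation}
where $r\in\{p-1,p\}\cap\N$ and $s\in\{q-1,q\}\cap\N$. The factors commute.
\item $[\te_{ij},\te_{ik}]=\{x_j,x_k\}_i\{w_k,x_j\}_i$.
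\end{enumerate}
\end{lemma}

{\it Proof}. 1. In all three cases, $a,a^\dagger$ commute with $b,b^\dagger$.
Put $e:=1-aa^\dagger$ and $f:=1-bb^\dagger$. In the rows and columns $0,q$, the
matrix $h^i_q(a)$ is
$\left(\begin{smallmatrix}a&-e\\0&a^\dagger\end{smallmatrix}\right)$. So
$h^i_1(a)h^i_2(b)$ and $h^i_2(b)h^i_1(a)$ differ only in row $0$, which is
$(ab,-e,-af)$ and $(ab,-be,-f)$ respectively. Since $ea=fb=b^\dagger f=0$, left
multiplication by
$$c:=(1-e)(1-f)+b^\dagger e+af$$
takes the second of these rows to the first. Hence $\{a,b\}_i=\mu_i(c)$. In the
three cases, $c$ is $1$, $\mu_j(u)$ and $\te_{kj}$.

2. By (\ref{theta}), $\te_{ij}E_{p0}(i)=\sum_rc_{rp}E_{r0}(i)$ and
$E_{0q}(i)\te_{ji}=\sum_s\bar c_{sq}E_{0s}(i)$. This gives (\ref{conj}),
because the ranges of $r$ and $s$ are disjoint. It also gives
$\te_{ij}e_i\te_{ij}^{-1}=e_i(1-e_j)$. As $\te_{ij}$ commutes with $u$,
$$[\mu_i(u),\te_{ij}]=\mu_i(u)\bigl(1+(u^{-1}-1)e_i(1-e_j)\bigr)=\mu_{ij}(u).$$

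3. Both sides permute the monomials of $P_n$. Record a monomial by its
exponents $(a,b,c)$ in $x_i,x_j,x_k$. The element $\te_{ij}$ raises $b$ by $1$
if $a=0$, lowers $a$ by $1$ if $a>0=b$, and fixes the other monomials. So
$\te_{ij}\te_{ik}$ and $\te_{ik}\te_{ij}$ agree unless $a=1$ and $bc=0$, where
$$\begin{array}{lll}
\te_{ij}\te_{ik}:&(1,b,0)\mapsto(0,b+1,0),\ b\geq0;&(1,0,c)\mapsto(0,0,c),\ c>0;\\
\te_{ik}\te_{ij}:&(1,b,0)\mapsto(0,b,0),\ b>0;&(1,0,c)\mapsto(0,0,c+1),\ c\geq0.
\end{array}$$
Thus the commutator is the infinite cycle
$$\cdots\mapsto(0,0,2)\mapsto(0,0,1)\mapsto(0,1,0)\mapsto(0,2,0)\mapsto\cdots.$$
This is the action of $\mu_i(\te_{kj})\mu_{ij}(w_k)$. Now use statement 1.
$\Box$

\begin{proposition}\label{glue}
Let $\pi:H\ra\G_n$ and $\vp_i:U_i\ra H$, $i\in[n]$, be group homomorphisms with
$\pi\vp_i={\rm id}$. Suppose that
\begin{enumerate}
\item[(a)] the subgroups $H_i:=\vp_i(U_i)$ are normal in $H$;
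\item[(b)] the group $H/H_1\cdots H_n$ is abelian and is generated by the
cosets of elements $\tilde\te_{ij}$, $i<j$, such that
$\pi(\tilde\te_{ij})=\te_{ij}$;
\item[(c)] for all $\la\in K^*$ and distinct indices $i,j,k$, with
$J=\{i,j,k\}$,
$$\vp_i(\mu_{ij}(\la))=\vp_j(\mu_{ij}(\la)),\qquad
\vp_k(\te_{ij}(J))\,\vp_i(\te_{jk}(J))=\vp_j(\te_{ik}(J)).$$
\end{enumerate}
Then $\pi$ is an isomorphism.
\end{proposition}

{\it Proof}. By Proposition \ref{genb}, $\pi$ is surjective. By (b), each
element of $H$ lies in a coset
$\prod_{i<j}\tilde\te_{ij}^{\,m_{ij}}\cdot H_1\cdots H_n$, and $\nu_{ij}\pi$
takes the value $m_{ij}$ on it. Hence $\ker\pi\subseteq H_1\cdots H_n$. We
prove by induction on $k$ that $\pi$ is injective on $H_1\cdots H_k$. This is
clear for $k=1$.

Let $k>1$, $W:=H_1\cdots H_{k-1}$ and $N:=\pi(W\cap H_k)$. The subgroup $N$ is
normal in $\G_n$. Let $\CF$ consist of the sets that contain $k$ and meet
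$[k-1]$, so that $\gb_\CF=\gp_k\cap(\gp_1+\cdots+\gp_{k-1})$. We claim that
\begin{equation}\label{claim}
(1+\gb_\CF)^*\subseteq N.
\end{equation}
For $i<k$, we have $N\supseteq\pi([H_i,H_k])=[U_i,U_k]\supseteq\CE_{ik}$, and
$\mu_{ik}(K^*)\subseteq N$ by (c). Hence $N$ contains $U_{ik}$, and so it
contains $U_I$ for all $I\in\CF$.

Let $\te_{ij}(J)$ be an $\CF$-current. Then $k\in J\setminus\{i,j\}$. If
$J\setminus\{i,j\}\in\CF$, the current lies in
$U_{J\setminus\{i,j\}}\subseteq N$. Otherwise $i,j<k$. In this case
$\te_{ij}(\{i,j,k\})\in N$ by (c). For $\{i,j,k\}\subseteq J'$ and
$l\notin J'$, Lemma \ref{ident}.(2) with $u=\te_{ij}(J'\setminus k)$ gives
$$\te_{ij}(J'\cup l)=[\te_{ij}(J'),\te_{kl}].$$
As $N$ is normal, it follows that $\te_{ij}(J)\in N$. Now (\ref{claim}) follows
from Proposition \ref{genb}.

Suppose that $\pi(wh)=1$ with $w\in W$ and $h\in H_k$. Then
$\pi(h)=\pi(w)^{-1}\in(1+\gb_\CF)^*\subseteq N$. Since $\pi$ is injective on
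$H_k$, we get $h\in W$. So $wh\in W$, and $wh=1$ by induction. $\Box$

\medskip

{\bf The relations}. We take as generators the elements $z^i_{pq}(a)$,
$\mu_i(\la)$ and $\te_{ij}$, where $a\in\mS_{Ci}$, $\la\in K^*$, $p\neq q$ and
$i\neq j$. The following generators are called {\em basic}: $\mu_i(\la)$ and
$z^i_{pq}(\kappa)$ with $\kappa\in K$, which {\em involve} the index $i$, and
$\te_{ij}$, which involves $i$ and $j$. Below, $i,j,k,l$ are distinct, and the
symbols stand for the words (\ref{symb}).
\begin{enumerate}
\item[(R1)] $z^i_{pq}(a)z^i_{pq}(b)=z^i_{pq}(a+b)$;
$\ [z^i_{pq}(a),z^i_{qr}(b)]=z^i_{pr}(ab)$ if $p\neq r$;
$\ [z^i_{pq}(a),z^i_{rs}(b)]=1$ if $q\neq r$ and $p\neq s$.
\item[(R2)] $\mu_i(\la)\mu_i(\la')=\mu_i(\la\la')$;
$\ \mu_i(\la)z^i_{pq}(a)\mu_i(\la)^{-1}
=z^i_{pq}(\la^{\delta_{p0}-\delta_{q0}}a)$.
\item[(R3)] $[g,\mu_i(\la)]=1$ and $gz^i_{pq}(a)g^{-1}=z^i_{pq}(gag^{-1})$ for
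each basic generator $g$ not involving $i$. Here $gag^{-1}$ is computed in
$\mS_{Ci}$.
\item[(R4)] $[\mu_i(\la),\te_{ij}]=\{\la,x_j\}_i$, and (\ref{conj}) for
$|p-q|\geq2$.
\item[(R5)] $\te_{ij}\te_{ji}=1$; $\ [\te_{ij},\te_{kl}]=1$;
$\ [\te_{ij},\te_{ik}]=\{x_j,x_k\}_i\{w_k,x_j\}_i$.
\item[(R6)] $\{\la,\la'\}_i=1$, and the reciprocity laws
$$\{\la,x_j\}_i=\{\la,x_i\}_j,\qquad
\{x_j,x_i\}_k\{x_k,x_j\}_i=\{x_k,x_i\}_j.$$
\item[(R7)] For $\tau\in S_n$ and $t=(\la_1,\ldots,\la_n)\in\mT^n$,
$$\tau z^i_{pq}(a)\tau^{-1}=z^{\tau(i)}_{pq}(\tau(a)),\quad
\tau\mu_i(\la)\tau^{-1}=\mu_{\tau(i)}(\la),\quad
\tau\te_{ij}\tau^{-1}=\te_{\tau(i)\tau(j)},$$
$$tz^i_{pq}(a)t^{-1}=z^i_{pq}(\la_i^{p-q}t(a)),\quad[t,\mu_i(\la)]=1,\quad
t\te_{ij}t^{-1}=\mu_j(\la_i^{-1})\te_{ij}\mu_i(\la_j).$$
\end{enumerate}

\begin{theorem}\label{pres}
\begin{enumerate}
\item The above generators and the relations {\rm (R1)--(R6)} form a
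presentation of $\G_n\simeq\mS_n^*/K^*$. The basic generators alone generate
$\G_n$.
\item The group $G_n$ is the free product of $\aff_n$ and this group, modulo
the relations {\rm (R7)}.
\end{enumerate}
\end{theorem}

{\it Proof}. 1. Let $H$ be the group given by the presentation. The relations
hold in $\G_n$ by Lemma \ref{ident} and (\ref{tri}). So there is a homomorphism
$\pi:H\ra\G_n$. We check the conditions of Proposition \ref{glue}.

{\em Step 1: the maps $\vp_i$.} By Lemma \ref{Kth},
$U_i=\mu_i(K^*)\ltimes\CE_i$, and $\rK_2(\mS_{Ci})$ is generated by the symbols
$\{\la,\la'\}$. Hence (R1), (R2) and $\{\la,\la'\}_i=1$ are defining relations
for $U_i$. This gives $\vp_i:U_i\ra H$ with $\pi\vp_i={\rm id}$.

{\em Step 2: the basic generators generate $H$.} Let $H'$ be the subgroup they
generate. Fix $i$ and drop the superscript. Taking commutators with the
elements $z_{rs}(1)$, we see that the set
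$B:=\{a\in\mS_{Ci}\,|\,z_{pq}(a)\in H'\}$ does not depend on $(p,q)$. By (R1),
it is a subalgebra. By (R4), $H'$ contains
$$\te_{ij}z_{03}(1)\te_{ij}^{-1}=z_{02}(x_je_j)\,z_{03}(x_j(1-e_j)).$$
The commutators of this element with $z_{24}(1)$ and $z_{34}(1)$ are
$z_{04}(x_je_j)$ and $z_{04}(x_j(1-e_j))$. So $x_j\in B$. In the same way,
$\te_{ij}z_{30}(1)\te_{ij}^{-1}=z_{20}(e_jy_j)z_{30}((1-e_j)y_j)$ gives
$y_j\in B$. Hence $B=\mS_{Ci}$ and $H'=H$.

{\em Step 3: $H_i$ is normal.} Let $g$ be $\te_{ij}$ or a basic generator not
involving $i$. The group $H_i$ is generated by the $\mu_i(\la)$ and the
$z^i_{pq}(a)$ with $|p-q|\geq2$, since $z_{pq}(a)=[z_{pr}(a),z_{rq}(1)]$ for
large $r$. So $gH_ig^{-1}\subseteq H_i$ by (R3) and (R4). The map $\pi$ sends
both groups onto $U_i$ and is injective on $H_i$. Hence they are equal. The
remaining basic generators lie in $H_i$ or are inverses of the $\te_{ij}$. By
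Step 2, condition (a) holds.

Condition (b) follows from (R5). By Lemma \ref{ident}.(1), condition (c) is the
pair of reciprocity laws in (R6). So $\pi$ is an isomorphism.

2. The relations (R7) give the action of $\aff_n$ on the generators of $\G_n$,
and $G_n=\aff_n\ltimes\G_n$. $\Box$

\begin{corollary}\label{gens}
For $n\geq2$, the group $G_n$ is generated by $S_n$, $G_1$ and $\te_{12}$, and
none of the three can be omitted. Moreover, $G_n$ is not generated by $\aff_n$
together with a finite set.
\end{corollary}

{\it Proof}. The $S_n$-conjugates of $G_1$ and $\te_{12}$ include all the basic
generators and a generating set of $\mT^n$. Without $S_n$ we stay inside
$\mT^n\ltimes\G_n$. Without $\te_{12}$ we stay inside
$\aff_n\ltimes U_1\cdots U_n$, which is proper by (\ref{nu}). By Lemma
\ref{matrix}, any finite set lies in one of the proper subgroups
$\aff_n\ltimes\GL_m(R_n)$. $\Box$

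\section{Relations in four variables}\label{SFOUR}

In this section, we show that the groups $\G_n$ and $G_n$ are determined by
$\G_4$ and $G_4$. The first lemma uses commutator calculus of the kind that
Krsti\'c and McCool \cite{KM} applied to finite presentations of Steinberg
groups.

Let $H$ be a group. A {\em family} is a collection $a=(a_{pq})$ of elements of
$H$ indexed by the pairs $p\neq q$ in $\N$. Two families $a$ and $b$ are
{\em compatible} if
\begin{enumerate}
\item[(i)] $[a_{pq},b_{rs}]=1$ whenever $q\neq r$ and $p\neq s$;
\item[(ii)] for $p\neq r$, the elements $(ab)_{pr}:=[a_{pq},b_{qr}]$ and
$(ba)_{pr}:=[b_{pq},a_{qr}]$ do not depend on $q\notin\{p,r\}$.
\end{enumerate}

\begin{lemma}\label{ring}
Let $\CR$ be a maximal set of families any two of which, equal or not, are
compatible. Then $\CR$ is an associative ring, possibly without $1$, for the
above product and the sum $(a+b)_{pq}:=a_{pq}b_{pq}$.
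\end{lemma}

{\it Proof}. Put $(a-b)_{pq}:=a_{pq}b_{pq}^{-1}$. If (i) holds for the pairs
$(a,c)$ and $(b,c)$, then it holds for $(a\pm b,c)$. It also holds for $(ab,c)$
when $ab$ is defined, as we see by computing $ab$ with a new middle index. So
(i) holds for any two of the families that occur below.

Let $a,b,c$ be pairwise compatible, and let $p,l,q,r$ be distinct. Put
$f=a_{pl}$, $g=b_{lq}$, $h=c_{qr}$, $u=[f,g]$ and $v=[g,h]$. By (i), $f$
commutes with $h$, and $v$ commutes with $u$ and $h$. Hence
$fvf^{-1}=[ug,h]=uvu^{-1}[u,h]=[u,h]v$, that is,
\begin{equation}\label{assoc}
[a_{pl},(bc)_{lr}]=[(ab)_{pq},c_{qr}].
\end{equation}
The left side does not involve $q$ and the right side does not involve $l$. So
neither side depends on $l$ or $q$. Similarly, the identity
$[fg,h]=f[g,h]f^{-1}[f,h]$ and (i) give
\begin{equation}\label{distr}
[(a\pm b)_{pq},c_{qr}]=(ac\pm bc)_{pr},\qquad
[c_{pq},(a\pm b)_{qr}]=(ca\pm cb)_{pr}.
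\end{equation}

Now let $a,b\in\CR$, and let $d$ be $ab$ or $a\pm b$. Apply (\ref{distr}), and
apply (\ref{assoc}) to the triples $(a,b,c)$ and $(c,a,b)$. This shows that $d$
is compatible with every $c\in\CR$. We may then take $c=d$, so $d$ is
compatible with itself. By maximality, $d\in\CR$. Addition is commutative by
(i), and (\ref{assoc}) and (\ref{distr}) are the remaining ring axioms. $\Box$

\begin{theorem}\label{four}
Let $n\geq4$. Let $\G_n^{(m)}$ be the colimit of the groups $\G_I$, where
$I\subseteq[n]$ and $|I|\leq m$, with respect to their inclusions.
\begin{enumerate}
\item The map $\G_n^{(4)}\ra\G_n$ is an isomorphism.
\item The map $\G_n^{(3)}\ra\G_n$ is not injective, and $\G_n^{(1)}\ra\G_n$ is
not surjective.
\item $G_n$ is the factor group of $G_4*_{S_4}S_n$ by the relations
$[g,\tau]=1$, where $g\in G_2$ and $\tau\in S_n$ fixes $1$ and $2$.
\end{enumerate}
\end{theorem}

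{\it Proof}. 1. Put $H:=\G_n^{(4)}$. Let $\pi:H\ra\G_n$ and $\iota:\G_I\ra H$
be the natural maps. Fix $i$. For $j\neq i$ and $a\in\mS_1(j)$, consider the
family $\zeta_j(a):=(\iota z^i_{pq}(a))$. Any two such families come from one
group $\G_{\{i,j,k\}}$, so they are compatible. By Zorn's lemma, they all lie
in a ring $\CR$ as in Lemma \ref{ring}.

The maps $\zeta_j:\mS_1(j)\ra\CR$ are ring homomorphisms. They agree on $K$,
and their images commute. So they extend to a ring homomorphism
$\mS_{Ci}\ra\CR$, which gives a group homomorphism ${\rm St}(\mS_{Ci})\ra H$.
The symbols $\{\la,\la'\}_i$ map to $1$, because they are trivial in
$\G_{\{i\}}$. The relations (R2) hold for the elements $\iota\mu_i(\la)$ when
$a\in\bigcup_j\mS_1(j)$. These values of $a$ give generators of
${\rm St}(\mS_{Ci})$, so (R2) holds for all $a$. By Step 1 of the proof of
Theorem \ref{pres}, we obtain $\vp_i:U_i\ra H$ with $\pi\vp_i={\rm id}$.

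For $i\in I$, the group $U_i\cap\G_I=\GL_\infty(\mS_{I\setminus i})$ is
generated by the $\mu_i(\la)$ and the $z^i_{pq}(a)$ with $a$ in $K$ or in some
$\mS_1(j)$, $j\in I\setminus i$. Therefore
\begin{equation}\label{agree}
\vp_i=\iota\ \text{ on }\ U_i\cap\G_I\quad\text{if }i\in I\text{ and }|I|\leq4.
\end{equation}
By Theorem \ref{pres}, $H$ is generated by the groups $\iota(\G_J)$ with
$|J|\leq2$. The group $H_i$ is generated by the groups
$\iota(U_i\cap\G_{\{i,j\}})$. Conjugating one of the latter by an element of
$\iota(\G_J)$, we stay in $\iota(U_i\cap\G_{J\cup\{i,j\}})$, which lies in
$H_i$ by (\ref{agree}). This is condition (a) of Proposition \ref{glue}. The
relations (R5) and the equalities in (c) involve at most four indices. So (b)
and (c) also follow from (\ref{agree}).

2. If $|I|\leq3$, then one of $\nu_{12}$, $\nu_{34}$ vanishes on $\G_I$. So
$u\mapsto\alpha^{\nu_{12}(u)}\beta^{\nu_{34}(u)}$ is a homomorphism from $\G_I$
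to the free group on $\alpha,\beta$. These homomorphisms are compatible with
the inclusions. Hence $\te_{12}$ and $\te_{34}$ do not commute in $\G_n^{(3)}$,
although they commute in $\G_n$. Finally, $\nu_{12}$ vanishes on the image of
$\G_n^{(1)}$.

3. Let $\tilde G$ be the factor group. It maps naturally to $G_n$. For
$1\leq k\leq4$, the image of $G_k$ in $\tilde G$ commutes with the permutations
that fix $1,\ldots,k$. For $k\geq2$, this holds because $G_k$ is generated by
$G_2$ and $S_k$. For $k=1$, use in addition that $G_1$ commutes with $(23)$ in
$G_4$.

Let $|I|=k\leq4$, and choose $\tau\in S_n$ with $\tau([k])=I$. Send the element
$\tau g\tau^{-1}$, $g\in G_k$, of $\Aut_{K-{\rm alg}}(\mS_I)$ to the same
product in $\tilde G$. By the previous paragraph, this homomorphism does not
depend on $\tau$. So these homomorphisms are compatible with inclusions and
with conjugation by $S_n$. They define a homomorphism on $\mT^n$ and, by
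statement 1, a homomorphism on $\G_n$. The action of $\mT^n$ on $\G_n$ is
respected, since a coordinate subgroup of $\mT^n$ and a basic generator
together involve at most three indices. We obtain a homomorphism
$G_n\ra\tilde G$ extending the natural maps on $G_4$ and $S_n$. These two
groups generate both $G_n$ and $\tilde G$, so it is the required inverse.
$\Box$

\section{The normal subgroups of $G_n$, its commutant and the Jacobian
homomorphisms}\label{SNORM}

In this section, the normal subgroups of $G_n$ are found, and then the group
$G_n/[G_n,G_n]$.

A theorem of Bass \cite[Chapter V, \S2]{Bass} says that, for any ring $R$, each
normal subgroup of $\GL_\infty(R)$ lies between
$E_\infty(R,\mathfrak q)=[\GL_\infty(R),\GL_\infty(R,\mathfrak q)]$ and
$\GL_\infty(R,\mathfrak q)$ for a unique ideal $\mathfrak q$. By Lemma
\ref{matrix}, each normal subgroup $N$ of $\G_n$ therefore satisfies
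\begin{equation}\label{sand}
[\G_n,(1+\gb)^*]\subseteq N\subseteq(1+\gb)^*
\end{equation}
for a unique ideal $\gb\subseteq\ga_n$ of $\mS_n$. This ideal is generated by
the set $N-1$ and is called the {\em level} of $N$.

For $s\in[n]$, we have $\ga_{n,s}=\sum_{|I|=s}\gp_I$. Put
$\CE_{n,s}:=\prod_{|I|=s}\CE_I$ (a product of normal subgroups),
$d_s:=(\det_I)_{|I|=s}$, and
$$D_{n,s}:=\Bigl\{(f_I)\in\prod_{|I|=s}L_{CI}^*\ \Big|\
\sum_{j\in J}\deg_{x_j}f_{J\setminus j}=0\ \text{ whenever }|J|=s+1\Bigr\}.$$
The group $\aff_n$ acts on $D_{n,s}$ by substitution:
$(\tau f)_{\tau(I)}=\tau(f_I)$ and $(tf)_I=t(f_I)$. The map $d_s$ is
equivariant. Indeed, up to substitution in the entries, $\tau$ renumbers the
rows and columns of a matrix, and $t$ conjugates it by a diagonal matrix. For
$s=1$, the next proposition should be compared with the computation of
$\rK_1(\mS_n,\ga_n)$ in \cite{K1Sn}.

\begin{proposition}\label{layer}
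$[\G_n,(1+\ga_{n,s})^*]=\CE_{n,s}$, and $d_s$ induces an isomorphism
$$(1+\ga_{n,s})^*/\CE_{n,s}\simeq D_{n,s}\simeq
K^{*\binom ns}\times\Z^{s\binom n{s+1}}.$$
\end{proposition}

{\it Proof}. The normal subgroup $\CE_{n,s}$ has level $\ga_{n,s}$. By
(\ref{sand}), it contains $[\G_n,(1+\ga_{n,s})^*]$. The opposite inclusion
holds because $\CE_{n,s}$ is perfect. In particular, the factor group is
abelian.

Consider the generators from Proposition \ref{genb}. A group $U_{I'}$ with
$|I'|>s$, or a current $\te_{ij}(J)$ with $|J|>s+1$, lies in some $U_I$ with
$|I|=s$ and is killed by $\det_I$. So it lies in $\CE_I$. By (\ref{tri}), the
factor group is therefore generated by the groups $\mu_I(K^*)$, $|I|=s$, and
the currents $\te_{ij}(J)$ with $|J|=s+1$ and $i=\max J$. By (\ref{dets}),
$D_{n,s}$ is the direct product of the images of these copies of $K^*$ and a
free abelian group with the images of these currents as a basis. $\Box$

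\begin{theorem}\label{normal}
\begin{enumerate}
\item A normal subgroup $N$ of $G_n$ either contains $\CE_{n,1}$, or satisfies
{\rm (\ref{sand})} for a unique $G_n$-invariant ideal $\gb\subsetneq\ga_n$.
\item If $K$ is infinite, the nontrivial normal subgroups of $G_n$ are
precisely the following, and the list has no repetitions:
\begin{enumerate}
\item the preimages of the normal subgroups of
$G_n/\CE_{n,1}\simeq\aff_n\ltimes D_{n,1}$;
\item the groups $d_s^{-1}(A)$, where $2\leq s\leq n$ and $A$ is an
$\aff_n$-invariant subgroup of $D_{n,s}$.
\end{enumerate}
\end{enumerate}
\end{theorem}

{\it Proof}. 1. The level $\gb$ of $N\cap\G_n$ is a $G_n$-invariant ideal. By
(\ref{sand}) and Proposition \ref{layer}, it suffices to prove that $\gb=\ga_n$
if there is an element $\sigma\in N\setminus\G_n$.

For $u\in\G_n$, we have $\sigma(u)u^{-1}\in N\cap\G_n$, so
$\sigma(u)\equiv u\bmod\gb$. By Lemma \ref{matrix}, $\G_n$ spans the algebra
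$K+\ga_n$. Hence $\sigma(a)\equiv a\bmod\gb$ for all $a\in\ga_n$. It follows
that $\sigma(x_i)a\equiv\sigma(x_ia)\equiv x_ia$. Thus each element
$\sigma(x_i)-x_i$ belongs to the ideal
$\gc:=\{r\in\mS_n\,|\,r\ga_n\subseteq\gb\}$.

As $\sigma\notin\G_n$, there is an $i$ such that
$\sigma(x_i)\equiv\la x_j\bmod\ga_n$ with $\la\in K^*$ and $\la x_j\neq x_i$.
By (\ref{kill}), for large $m$,
$$\la x_j-x_i=Y^m(\sigma(x_i)-x_i)X^m\in\gc.$$
If $j=i$, multiplying by $y_i$ on the left gives $1\in\gc$. If $j\neq i$, then
$\la e_i=e_iy_j(\la x_j-x_i)\in\gc$. In both cases $e_i=e_i^2\in\gb$. Since
$\gb$ is $S_n$-invariant, $\gb=\ga_n$.

2. By statement 1 and Proposition \ref{layer}, it suffices to show that a
nonzero $G_n$-invariant ideal $\gb\subseteq\ga_n$ is one of the $\ga_{n,s}$.
Since $K$ is infinite and $\gb$ is $\mT^n$-invariant, $\gb$ is homogeneous for
the $\Z^n$-grading in which $x^\alpha y^\beta$ has degree $\alpha-\beta$. A
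homogeneous element has the form $x^\alpha dy^\beta$ with $d$ of degree $0$,
and it generates the same ideal as $d$. For large $m$, the element $d$ is a
linear combination of the orthogonal idempotents
$$\prod_{i\in I}E_{p_ip_i}(i)\prod_{i\notin I}x_i^my_i^m,\qquad
I\subseteq[n],\quad p_i<m.$$
Such an idempotent generates $\gp_I$, where $\gp_\emptyset:=\mS_n$. So $\gb$ is
a sum of ideals $\gp_I$. By $S_n$-invariance, $\gb=\ga_{n,s}$, where $s$ is the
least size of a set $I$ that occurs. $\Box$

\medskip

{\bf The commutant}. Following \cite{Snaut}, a {\em Jacobian homomorphism} is a
homomorphism $G_n\ra K^*$ that sends $\tau t$ to
$\sign(\tau)\la_1\cdots\la_n$, for all $\tau\in S_n$ and
$t=(\la_1,\ldots,\la_n)\in\mT^n$. Let $\mJ_n$ be the one that is trivial on
$\G_n$. Define
$$\varepsilon:\G_n\ra\Z/2\Z,\qquad u\mapsto\sum_{i<j}\nu_{ij}(u)\bmod2 .$$

\begin{theorem}\label{ab}
Let $n\geq2$.
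\begin{enumerate}
\item The map $\tau tu\mapsto(\sign(\tau),\la_1\cdots\la_n,\varepsilon(u))$,
where $u\in\G_n$, induces an isomorphism
$G_n/[G_n,G_n]\simeq\Z/2\Z\times K^*\times\Z/2\Z$.
\item The Jacobian homomorphisms of $G_n$ are $\mJ_n$ and
$\mJ_n^{ex}:\tau tu\mapsto(-1)^{\varepsilon(u)}\mJ_n(\tau t)$. They are
distinct unless ${\rm char}\,K=2$.
\end{enumerate}
\end{theorem}

{\it Proof}. The abelianization of $G_n=\aff_n\ltimes\G_n$ is the product of
the abelianization $\Z/2\Z\times K^*$ of $\aff_n$ and the largest abelian
factor group $M$ of $\G_n$ on which $\aff_n$ acts trivially.

The perfect groups $\CE_i$ have trivial image in $M$. So do the $\mu_i(\la)$,
by the last relation in (R7). The elements $\te_{ij}$ form one $S_n$-orbit,
and $\te_{21}=\te_{12}^{-1}$. Hence $M$ is generated by $\te_{12}$ and has
order at most $2$.

On the other hand, $\nu_{ij}(t(u))=\nu_{ij}(u)$,
$\nu_{\tau(i)\tau(j)}(\tau(u))=\nu_{ij}(u)$ and $\nu_{ji}=-\nu_{ij}$. So
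$\varepsilon$ is $\aff_n$-invariant. Since $\varepsilon(\te_{12})=1$, it
induces an isomorphism $M\simeq\Z/2\Z$. This proves statement 1. The Jacobian
homomorphisms correspond to the homomorphisms $M\ra K^*$, which gives
statement 2. $\Box$

\medskip

{\it Remark}. For $n>2$, the proof of \cite[Theorem 5.4]{Snaut} places all the
currents in $[G_n,G_n]$ by means of the identity
$[(ik),\te_{ij}(J)]=\te_{ki}(J)$. This identity requires a third index
$k\in J$. It does not apply to the currents with $|J|=2$, and $\varepsilon$ is
nonzero on these.

\section{The homology of the groups $G_n$}\label{SHOM}

By Theorem \ref{ab}, $H_1(G_n)$ does not depend on $n\geq2$. In this section,
we prove the corresponding result in every degree.

\begin{lemma}\label{support}
The group $H_q(\G_n)$ is the sum of the images of the groups $H_q(\G_I)$ with
$|I|\leq2q$.
\end{lemma}

{\it Proof}. Let $I\neq\emptyset$. By Lemma \ref{matrix}, the inclusion
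$\G_I=\GL_1(\ga_I)\subset\GL_\infty(\ga_I)$ is an inclusion of two stable
linear groups over the ring $R_{|I|}$, with index sets $\N\subset\N\times\N$.
Any finite subset of the larger group can be conjugated into the smaller one by
a permutation matrix that centralizes a prescribed finite subset of the smaller
one. So the inclusion induces an isomorphism in homology. By excision,
$$H_*(\G_I)\simeq H_*(\Omega_0^\infty\bK(\mS_I,\ga_I)),$$
naturally in $I$.

By the Fundamental Theorem,
$\bK(L_I)\simeq\bigvee_{J\subseteq I}\Sigma^{|J|}\bK(K)$, where the summand $J$
is given by the product with the elements $x_j$, $j\in J$. By Lemma \ref{Kth},
the map $\bK(\mS_I)\ra\bK(L_I)$ is the inclusion of the summand $J=\emptyset$.
Hence the boundary map gives an equivalence
$$\prod_{\emptyset\neq J\subseteq I}Y_J\simeq\Omega_0^\infty\bK(\mS_I,\ga_I),
\qquad Y_J:=\Omega^\infty_0\Sigma^{|J|-1}\bK(K).$$
Up to homotopy, the inclusion $I\subseteq[n]$ corresponds to the inclusion of a
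subproduct.

The spectrum $\bK(K)$ is connective. So $Y_J$ has no homotopy, and hence no
reduced homology, in degrees below $\max(1,|J|-1)$. This number is at least
$|J|/2$. The chain complex of $\prod_JY_J$ is equivalent to the direct sum,
over all sets $\{J_1,\ldots,J_r\}$ of non-empty subsets of $[n]$, of the tensor
products of the reduced chain complexes of $Y_{J_1},\ldots,Y_{J_r}$. If such a
summand has homology in degree $q$, then $\sum_a|J_a|\leq2q$. This summand
comes from the subproduct for $I=\bigcup_aJ_a$. $\Box$

\medskip

Put $A_r:=\aff_r=K^*\wr S_r$. We use stability for wreath products
\cite[Corollary 6]{Gan}, which goes back to Nakaoka:
\begin{equation}\label{wreath}
H_b(A_{r-1})\ra H_b(A_r)\ \text{ is bijective for }r>2b.
\end{equation}
The filtration by supports in the next proof is a standard device in twisted
homological stability, see for example \cite{Pal}.

\begin{theorem}\label{stab}
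Let $k\geq1$. The map $H_k(G_n)\ra H_k(G_{n+1})$ is bijective for $n\geq2k$. It
is not surjective for $n=2k-1$.
\end{theorem}

{\it Proof}. For a group $G$, let $C(G)$ be its bar complex and $P(G)$ the
standard free resolution of $\Z$. Filter $C(\G_n)$ by the $A_n$-subcomplexes
$$F_mC(\G_n):=\sum_{|I|\leq m}C(\G_I),\qquad F_{-1}:=0,$$
and put $W_m:=C(\G_m)/F_{m-1}C(\G_m)$. Each tuple of elements of $\G_n$ lies in
a least subgroup $\G_I$. Hence $F_mC(\G_n)/F_{m-1}C(\G_n)$ is induced from the
$(A_m\times A_{n-m})$-complex $W_m$, on which $A_{n-m}$ acts trivially.

The substitutions $\rho_i:x_i,y_i\mapsto1$ induce commuting idempotent
endomorphisms of $C(\G_m)$. The sum of their images is $F_{m-1}C(\G_m)$. So
this subcomplex is the kernel of the idempotent $\prod_i(1-\rho_i)$, and it is
a direct summand. Therefore $H_q(\G_m)\ra H_q(W_m)$ is surjective. By Lemma
\ref{support}, $H_q(W_m)=0$ for $2q<m$.

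The complex $B_n:=P(A_n)\otimes_{A_n}C(\G_n)$ computes $H_*(G_n)$. Let $Q$ be
the cone of $B_n\ra B_{n+1}$, with the induced filtration. Fix
$0\leq m\leq n+1$ and put $r:=n+1-m$. By Shapiro's lemma, $F_mQ/F_{m-1}Q$ is
quasi-isomorphic to
$$(P(A_m)\otimes_{A_m}W_m)\otimes Z_r,$$
where $Z_r$ is the cone of $C(A_{r-1})\ra C(A_r)$ and $Z_0:=\Z$. Both factors
are complexes of free abelian groups. The first has no homology below degree
$a:=\lceil m/2\rceil$, and its $H_a$ is a factor group of $H_a(\G_m)$. By
(\ref{wreath}), the second has no homology below degree $b:=\lceil r/2\rceil$,
and its $H_b$ is a factor group of $H_b(A_r)$.

By the K\"unneth formula, $F_mQ/F_{m-1}Q$ has no homology below degree $a+b$,
and its $H_{a+b}$ is generated by products of cycles of $\G_m$ and $A_r$. Here
$A_r$ acts on the last $r$ variables and centralizes $\G_m$. So these products
come from cycles of $F_mB_{n+1}$, through the chain map
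$P(A_r)\otimes_{A_r}C(\G_m)\ra F_mB_{n+1}$.

Let $n\geq2k$. Then $a+b\geq(n+1)/2$, so $a+b\geq k+1$ for every $m$. Hence
$H_k(Q)=0$, and each map $H_{k+1}(F_mB_{n+1})\ra H_{k+1}(F_mQ/F_{m-1}Q)$ is
surjective. By induction on $m$, so is each map
$H_{k+1}(F_mB_{n+1})\ra H_{k+1}(F_mQ)$. Thus the first arrow of the exact
sequence
$$H_{k+1}(G_{n+1})\ra H_{k+1}(Q)\ra H_k(G_n)\ra H_k(G_{n+1})\ra H_k(Q)=0$$
is surjective. This proves the first statement.

The groups $S_n$ are retracts of the groups $G_n$, compatibly with the
inclusions. So it remains to see that $H_k(S_{2k-1})\ra H_k(S_{2k})$ is not
surjective. The algebra $\bigoplus_rH_*(S_r,\Z/2\Z)$ is a polynomial algebra,
and its free generators include the nonzero classes $\eta\in H_0(S_1,\Z/2\Z)$
and $\xi\in H_1(S_2,\Z/2\Z)$, see \cite{Nak,CLM}. Stabilization is
multiplication by $\eta$. The class $\xi^k$ is the reduction of an integral
class, and it is not divisible by $\eta$. $\Box$

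\begin{thebibliography}{99}

\bibitem{ABC} P. Ara, M. Brustenga and G. Corti\~nas, $K$-theory of Leavitt
path algebras, {\em M\"unster J. Math.} {\bf 2} (2009); arXiv:0903.0056.

\bibitem{Bass} H. Bass, {\em Algebraic $K$-theory}, Benjamin, New York, 1968.

\bibitem{shrekalg} V. V. Bavula, The algebra of one-sided inverses of a
polynomial algebra, arXiv:0903.0641.

\bibitem{shrekaut} V. V. Bavula, The group of automorphisms of the algebra of
one-sided inverses of a polynomial algebra, arXiv:0903.3049.

\bibitem{K1aut} V. V. Bavula, ${\rm K}_1(\mS_1)$ and the group of automorphisms
of the algebra $\mS_2$ of one-sided inverses of a polynomial algebra in two
variables, arXiv:0906.0600.

\bibitem{Snaut} V. V. Bavula, The group of automorphisms of the algebra of
one-sided inverses of a polynomial algebra, II, arXiv:0906.3733. (Statements
and numbers refer to the arXiv text.)

\bibitem{K1Sn} V. V. Bavula, The group ${\rm K}_1(\mS_n)$ of the algebra of
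one-sided inverses of a polynomial algebra, arXiv:1005.3550.

\bibitem{CLM} F. R. Cohen, T. J. Lada and J. P. May, {\em The homology of
iterated loop spaces}, Lecture Notes in Math. 533, Springer, 1976.

\bibitem{Gan} W. L. Gan, Complex of injective words revisited,
arXiv:1608.04496.

\bibitem{Jac} N. Jacobson, Some remarks on one-sided inverses, {\em Proc. Amer.
Math. Soc.} {\bf 1} (1950), 352--355.

\bibitem{KM} S. Krsti\'c and J. McCool, Presenting
${\rm GL}_n(k\langle T\rangle)$, {\em J. Pure Appl. Algebra} {\bf 141} (1999),
175--183.

\bibitem{Mil} J. Milnor, {\em Introduction to algebraic $K$-theory}, Ann. of
Math. Studies 72, Princeton Univ. Press, 1971.

\bibitem{Nak} M. Nakaoka, Homology of the infinite symmetric group, {\em Ann.
of Math.} {\bf 73} (1961), 229--257.

\bibitem{Pal} M. Palmer, Twisted homological stability for configuration
spaces, arXiv:1308.4397.

\bibitem{SW} A. A. Suslin and M. Wodzicki, Excision in algebraic $K$-theory,
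{\em Ann. of Math.} {\bf 136} (1992), 51--122.

\bibitem{Wei} C. A. Weibel, {\em The $K$-book}, Graduate Studies in Math. 145,
Amer. Math. Soc., 2013.

\end{thebibliography}
\end{document}
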